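\documentclass[twocolumn,prb,amsmath,amssymb]{revtex4}
\begin{document}

\title{Damage left by a thermal spike: size scaling, a largest track, and a second threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We present an analytical study of the amorphous region that remains after a thermal spike has melted part of a crystal and the crystal has regrown. Simulations of small diamond samples have suggested that this damage obeys a size-independent scaling law and increases with the heating. We decide both questions for a continuum spike with latent heat, temperature-dependent thermal properties and a general regrowth law. For small spikes we prove that the damage curves collapse, and we bound the error. For large spikes the collapse fails. If the heated region has radius $a$, the final track radius never exceeds $a+2\Lambda$, where $\Lambda$ is an explicit material length, and it tends to zero as the deposited energy increases. A heated slab regrows completely above a second threshold, as does a track with constant thermal properties. The main tool is a sharp lower bound on the duration of melting.
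\end{abstract}

\maketitle

\section{Introduction}

Carbon atoms that are disordered by a fast ion in diamond can either rejoin the $sp^3$ lattice or freeze into an amorphous network containing $sp^2$ bonds. Both outcomes are seen. GeV monatomic ions leave no tracks in diamond, whereas 2--9 MeV C$_{60}$ ions leave amorphous tracks with mean diameters of 3.2--7.1 nm \cite{amekura}.

Sorkin, Adler and Kalish \cite{sorkin} studied this competition by tight-binding molecular dynamics (MD), heating and then quenching a slab in samples of up to 432 atoms. Damage remained only above a threshold temperature $T^*$, which decreased with the slab thickness. The $sp^2$ fractions for three thicknesses fell on one curve $f(T-T^*)$. They inferred that the results could be extrapolated in size, and that a hotter spike leaves more damage.

Here we examine these inferences for all sizes and energies in a continuum model. An idealized imposed quench gives an exact law of the form $f(T-T^*)$. A spike that cools by conduction behaves differently. Its damage curves collapse in the limit of small size, but the final radius has an upper bound independent of the deposited energy, and at high energy the damage decreases to zero.

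Section II reviews earlier work and Sec.~III defines the model. The results and their derivations are in Sec.~IV. Their relation to experiment is discussed in Sec.~V.

\section{Background}

Two continuum descriptions of tracks are in common use. The analytical model of Szenes \cite{szenes} has a Gaussian spike and no latent heat. The squared radius then grows first logarithmically and afterwards linearly with the stopping power. The inelastic thermal spike model \cite{toulemonde,lang} includes latent heat and variable coefficients, and is solved numerically. Both identify the track with the largest molten region, so regrowth is left out. The idea that the melt must also cool quickly enough appears in work on semiconductors \cite{kamarou}.

Atomistic calculations show that regrowth can control the final track \cite{rymzhanov}. Two-temperature MD reproduces the observations in diamond \cite{amekura}, and Monte Carlo electron transport coupled to MD predicts tracks without fitting \cite{medvedev}. These methods treat one material and one ion at a time, and do not give a law for all energies.

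The closest precedent for our second threshold comes from pulsed laser melting of silicon. Amorphous material forms there only above a critical solidification speed \cite{cullis,thompson}, and the amorphous layer has a maximum thickness \cite{yater}. The mechanism studied below is the same. To our knowledge, no bound on the final damage has been proved for general thermal properties, and no such limit has been derived for a track.

Our estimate of the melting time is a differential Harnack inequality, in the tradition of Li and Yau \cite{liyau}. Such inequalities are known for nonlinear diffusion under structural conditions on a smooth nonlinearity \cite{vazquez,hao}. Ours requires radial symmetry, but uses only an upper bound on the diffusivity. It therefore allows latent heat.

\section{Details of the model}

\subsection{General description}

We treat a slab ($d=1$) and a cylindrical track ($d=2$). The distance from the midplane or axis is $r$, and $\int dx$ extends over $\mathbb R^d$. The volume within distance $r$ is $\omega r^d$, with $\omega=2$ or $\pi$ respectively. Temperatures are measured from the ambient temperature.

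The crystal has energy density $u_s(T)$, with $u_s(0)=0$, and conductivity $\kappa_s(T)$. The disordered phase has energy density $u_l=u_s+L(T)$, with latent heat $L>0$, and conductivity $\kappa_l(T)$. The conductivities and the heat capacities $c_{s,l}=u_{s,l}'$ are arbitrary smooth functions lying between positive constants. We write $D$ for the supremum of $\kappa/c$ over both phases, and
\begin{equation}
\Phi(T)=\int_0^T\kappa_s(T')\,dT' .
\end{equation}

The initial temperature is $T_0\,g(r/a)$. The profile $g$ is nonincreasing, is continuous at $0$ with $g(0)=1$, and vanishes beyond $1$. Material above the melting temperature $T_m$ is initially molten. The deposited energy $S=\int u\,dx$ has the form $a^d\sigma(T_0)$. For a track it is the part of the stopping power given to the lattice.

\subsection{Melting and regrowth}

Melting takes place in local equilibrium:
\begin{equation}
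u_t=\nabla^2\theta,\qquad \theta=\varphi(u),\qquad 0\le\varphi'\le D .
\label{heat}
\end{equation}
Here $\theta$ is the integral from $0$ to $T$ of the conductivity of the stable phase. Thus $\theta=\Phi(T)$ in the crystal, and $\varphi$ is constant across the latent heat interval. The melt occupies $r<R(t)$. Let $R_0$ be the largest melt radius given by Eq.~(\ref{heat}), and let $t_0$ be the last time at which it is attained.

For $t>t_0$ the crystal regrows. The equation $cT_t=\nabla\cdot(\kappa\nabla T)$ holds in each phase, and $T$ is continuous. At the interface, whose temperature is $T_I$,
\begin{equation}
\dot R=-v(T_I),\qquad j_+-j_-=L(T_I)\,v(T_I).
\label{stefan}
\end{equation}
Here $j_+$ and $j_-$ are the outward fluxes $-\kappa T_r$ just outside and just inside it. The growth speed $v$ is any Lipschitz function that is positive between a glass temperature $T_g>0$ and $T_m$, and zero elsewhere. Its maximum is $V$. The final damage radius is $R_\infty=\lim_{t\to\infty}R(t)$, with $R_\infty=0$ if the interface reaches the center.

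Solutions are taken to be classical, with a sharp interface. We use standard properties of Eq.~(\ref{heat}) \cite{vazquez,benilan}. It conserves energy, and it preserves radial monotonicity and the ordering of solutions. Its solutions converge in $L^1$ when the initial data converge in $L^1$ and $\varphi$ converges locally uniformly.

\subsection{Relevance to experiment}

The model starts after the electrons have given their energy to the lattice within a finite radius. It assumes Fourier conduction and one episode of melting followed by one of regrowth. Surface tension, nucleation in the melt and stress are neglected. For diamond, $T_m$ stands for the temperature at which the confined lattice disorders.

The model gives the amorphous volume. This is proportional to the number of $sp^2$ atoms only if the composition of the quenched material is fixed.

\section{Results}

\subsection{Spike cooled at an imposed rate}

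The cooling rate $q$ in Ref.~\cite{sorkin} was prescribed, and the frozen layers produced a temperature gradient. As an idealization, in this subsection only, we replace conduction by the imposed field
\[
T=T_0-\Theta r/a-qt ,
\]
with a fixed drop $\Theta$ from center to edge and $T_m<T_0\le T_m+\Theta$. For $qa>\Theta V$ we find
\begin{align}
\frac{R_\infty}{a}&=\frac{\max(T_0-T^*,0)}{\Theta},\nonumber\\
T^*&=T_m+\int_{T_g}^{T_m}\frac{\Theta\,v(T)\,dT}{qa-\Theta\,v(T)} .
\label{forced}
\end{align}
Indeed, the interface starts at $a(T_0-T_m)/\Theta$, and $\dot T_I=\Theta v/a-q<0$. Unless it reaches the center first, it travels the distance $\int v\,dT/(q-\Theta v/a)$, which does not depend on $T_0$.

Equation (\ref{forced}) has the form $f(T_0-T^*)$ and a threshold that decreases with thickness, as in Ref.~\cite{sorkin}. Both features arise here because the cooling rate is independent of the spike. We now let the spike set its own cooling rate.

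\subsection{Melting in a freely cooling spike}

\subsubsection{Size of the melt}

Equation (\ref{heat}) is invariant under $(r,t)\to(kr,k^2t)$. Hence
\begin{equation}
R_0=aF(T_0),
\end{equation}
where $F$ is independent of $a$ and $v$. By ordering, $F$ is nondecreasing, and it is positive exactly when $T_0>T_m$.

For $k\ge1$ the solution $u(kr,k^2t)$ starts below $u(r,t)$ and so stays below it. Thus $R(k^2t)\le kR(t)$ during melting. Since $\dot R\le0$ afterwards,
\begin{equation}
R(t)/\sqrt t\ \text{ is nonincreasing for all } t>0 .
\label{star}
\end{equation}

The melt radius grows like $S^{1/d}$. Put $u_m=u_l(T_m)$ and $D_l=\inf\kappa_l/c_l$, and define $r_S$ by $\omega r_S^du_m=S/4$. If $r_S\ge2a$, then
\begin{equation}
\tfrac14\sqrt{D_l/D}\;r_S\le R_0\le4^{1/d}r_S .
\label{size}
\end{equation}
The upper bound follows from conservation of energy.

For the lower bound, continue Eq.~(\ref{heat}) to all times. We have $\frac{d}{dt}\int r^2u\,dx=2d\int\theta\,dx\le2dDS$. Until $t=r_S^2/(8dD)$ the second moment is therefore at most $Sr_S^2/2$, so at least half of the energy lies within $r_S$. During this time $\int(u-u_m)_+dx\ge S/4$, where $(\cdot)_+$ is the positive part. Since $\theta$ decreases with $r$ and $\theta(R_0,t)\le\varphi(u_m)$,
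\begin{align*}
\frac{d}{dt}\int(R_0^2-r^2)_+u\,dx
&=-2d\int_{r<R_0}[\theta-\theta(R_0,t)]\,dx\\
&\le-2dD_l\int(u-u_m)_+dx .
\end{align*}
Integration over this time gives $R_0^2S\ge D_lSr_S^2/(16D)$, as required.

\subsubsection{Duration of melting}

Under Eq.~(\ref{heat}), the energy density at a distance $r>a$ cannot decrease before the time $r(r-a)/(2dD)$. Consequently
\begin{equation}
t_0\ge\frac{R_0(R_0-a)}{2dD}.
\label{life}
\end{equation}
The constant cannot be improved, since a point source with constant diffusivity and no latent heat gives equality.

To prove this, first let $\varphi$ be smooth with $0<\varphi'\le D$. Let the initial profile be smooth, nonincreasing and zero for $r\ge a$. Then $\theta_t=\mathcal D(\theta)\nabla^2\theta$ with $\mathcal D=\varphi'$, and $\theta_r\le0$. On finite time intervals the derivatives of $\theta$ are bounded and vanish at infinity. Define
\begin{equation}
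Z=2t\theta_t+(r-\gamma)\theta_r,\qquad \gamma=a+\frac{mt}{r},
\end{equation}
where $m=2dD$. We show that $Z\ge0$.

The linearized operator is
\[
\mathcal Lw=w_t-\mathcal D\nabla^2w-\mathcal D'(\theta)(\nabla^2\theta)w .
\]
Scale invariance gives $\mathcal L(2t\theta_t+r\theta_r)=0$, and differentiation gives $\mathcal L\theta_r=-(d-1)\mathcal D\theta_r/r^2$. Therefore
\[
-\mathcal LZ=\gamma\mathcal L\theta_r+(\gamma_t-\mathcal D\nabla^2\gamma)\theta_r-2\gamma_r\mathcal D\theta_{rr}.
\]
We substitute $\nabla^2\gamma=(3-d)mt/r^3$ and
\[
\mathcal D\theta_{rr}=\frac{Z-(r-\gamma)\theta_r}{2t}-\frac{(d-1)\mathcal D\theta_r}{r}.
\]
Collecting terms, we obtain
\begin{multline}
\mathcal LZ+\frac{m}{r^2}Z=-\frac{\theta_r}{r^2}\Big\{a\,[m-(d-1)\mathcal D]\\
+\frac{mt}{r}(m-2d\mathcal D)\Big\}\ge0 .
\end{multline}

At $t=0$ we have $Z=(r-a)\theta_r\ge0$. At $r=0$ we have $Z=2dt(\mathcal D-D)\theta_{rr}\ge0$, and $Z\to0$ at infinity. The coefficient $\mathcal D'\nabla^2\theta-m/r^2$ is bounded above, so the maximum principle gives $Z\ge0$.

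It follows that $\theta_t\ge0$ wherever $r\ge\gamma$, that is, for $t\le r(r-a)/m$. This monotonicity involves only $a$ and $D$, and survives $L^1$ limits. It therefore holds with latent heat and with discontinuous initial data.

Finally, suppose that Eq.~(\ref{life}) failed. All radii just below $R_0$ are molten at $t_0$, and they would remain molten over a common interval after $t_0$. This contradicts the choice of $t_0$ as the last time at which $R=R_0$.

\subsection{Small spikes: collapse of the damage curves}

Fix any $T_c$ with $0<T_c<T_g$. Put $u_c=u_s(T_c)$ and $K=\Phi(T_g)-\Phi(T_c)$. The amount of regrowth obeys
\begin{equation}
\int_{R_\infty}^{R_0}\frac{dR}{W(R)}\le\frac{VS}{K},
\label{survive}
\end{equation}
where $W=S/(4u_c)$ for a slab and
\[
W(R)=\frac1{4\pi}\ln\Big(1+\frac{S}{\pi u_cR^2}\Big)
\]
for a track.

The reason is that a mobile interface must be warm, and keeping it warm costs energy. Let $\psi(T)$ equal $0$ below $T_c$, $1$ above $T_g$, and $[\Phi(T)-\Phi(T_c)]/K$ between them. Let $H(t)$ be the spatial integral of the nonnegative density
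\begin{align*}
h_s&=\int_0^T\psi c_s\,dT' &&\text{for } r>R,\\
h_l&=\int_0^T\psi c_l\,dT'+\int_0^{T_g}\psi'L\,dT' &&\text{for } r<R .
\end{align*}
Integration by parts gives $h_l-h_s=L$ for $T\ge T_g$. Since $h_s\le u_s$, we have $H(t_0)\le S$.

By Eq.~(\ref{stefan}), the interface contributes $v[\psi L-(h_l-h_s)]$ per unit area to $\dot H$. This vanishes, because $v=0$ below $T_g$. Hence
\[
-\dot H=\int\kappa\psi'|\nabla T|^2dx\ge K\int_{r>R}|\nabla\psi|^2dx .
\]

Suppose that $T_I\ge T_g$. Consider the crystalline shell $R<r<R_+$ of volume $S/u_c$. By conservation of energy it cannot all be hotter than $T_c$, so $\psi$ falls from $1$ to $0$ within it. The Cauchy--Schwarz inequality gives
\[
\int_{r>R}|\nabla\psi|^2dx\ge\Big(\int_R^{R_+}\frac{dr}{d\,\omega\, r^{d-1}}\Big)^{-1}=\frac1{W(R)} .
\]
Integrating over the regrowth stage, we find
\begin{equation}
\int_{\{t>t_0:\,T_I\ge T_g\}}\frac{dt}{W(R(t))}\le\frac SK .
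\label{dwell}
\end{equation}
The interface moves only at these times, and no faster than $V$. This proves Eq.~(\ref{survive}).

Now insert $R_0=aF$ and $S=a^d\sigma$, with $T_0>T_m$. For a slab,
\begin{equation}
0\le F(T_0)-\frac{R_\infty}{a}\le\frac{aV\sigma^2}{4u_cK}.
\label{col1}
\end{equation}
For a track, Eq.~(\ref{survive}) first gives $R_\infty\ge R_0/2$ when $aV$ is small enough, and then
\begin{equation}
0\le F(T_0)-\frac{R_\infty}{a}\le\frac{aV\sigma}{4\pi K}\ln\Big(1+\frac{4\sigma}{\pi u_cF^2}\Big).
\label{col2}
\end{equation}
At each $T_0$ the damage curves thus approach the single function $F$, with an error at most proportional to $a$. The damage threshold tends to $T_m$ as $a\to0$.

\subsection{Large spikes: the largest track and the second threshold}

Define the material length
\begin{equation}
\Lambda=\min_{T_g<T<T_m}\frac{\Phi(T)+Du_s(T)}{L(T)\,v(T)} .
\label{Lambda}
\end{equation}
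Our main result is that, for every heating temperature and profile,
\begin{equation}
R_\infty\le a+d\Lambda .
\label{cap}
\end{equation}
More precisely, once $R_0\ge a+d\Lambda$,
\begin{align}
R_\infty&=0 &&\text{for a slab},\label{slab}\\
R_\infty\ln(eR_0/R_\infty)&\le2\Lambda &&\text{for a track}.\label{track}
\end{align}
The left side of Eq.~(\ref{track}) is read as zero if $R_\infty=0$. Since $R_\infty\le R_0$, these two statements imply Eq.~(\ref{cap}).

Before it can freeze, the interface must cool through the temperatures of fast growth. The crystal must then carry away the latent heat that growth releases. We show that a crystal preheated during a long melting stage cannot do so unless the radius is small.

\subsubsection{Heat flux into the crystal}

Assume that $R_0>a$ and $R_\infty>0$. Fix $T_1$ between $T_g$ and $T_m$, and let $\Phi_1,u_1,L_1,v_1$ be the values of $\Phi,u_s,L,v$ there. Since $W(R)\le W(R_\infty)$, Eq.~(\ref{dwell}) shows that $T_I$ cannot stay above $T_1$ forever. Let $t_1>t_0$ be the first time at which $T_I=T_1$. Put $\rho=R(t_1)$, so that $R_\infty\le\rho\le R_0$.

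We claim that for every $b\ge\rho$,
\begin{equation}
\rho^{d-1}L_1v_1\le\frac{u_1b^d}{2t_1}+\frac{\Phi_1}{b^{2-d}/d+\int_\rho^br^{1-d}dr}.
\label{flux}
\end{equation}
By the minimum principle, the melt is nowhere colder than $T_1$ up to time $t_1$. Thus $j_-\ge0$ at $t_1$, and Eq.~(\ref{stefan}) gives $j_+\ge L_1v_1$. It remains to bound $j_+$ from above.

In the crystal write $u_s=U(\theta)$, so that $\partial_tU(\theta)=\nabla^2\theta$. We construct a lower comparison function $B(\eta)$, where $\eta=r/\sqrt t$. Let $\eta_1=\rho/\sqrt{t_1}$ and $\eta_2=b/\sqrt{t_1}$, and put
\[
p=\frac{\Phi_1}{\eta_2^{2-d}/d+I},\qquad I=\int_{\eta_1}^{\eta_2}\eta^{1-d}d\eta .
\]
Starting from $B(\eta_1)=\Phi_1$, solve outwards
\begin{equation}
Q\equiv-\eta^{d-1}B'=\tfrac12\eta^dU(B)+P,
\label{barrier}
\end{equation}
where
\[
P=\begin{cases}p+\frac12u_1(\eta_2^d-\eta^d),&\eta\le\eta_2,\\[2pt]
d\,\eta^{d-2}B,&\eta>\eta_2 .\end{cases}
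\]
If $B$ reaches zero, continue it by zero. Otherwise it decays at least as fast as a Gaussian, because $U(B)\ge B/D$.

Where $B$ is positive and smooth,
\[
\partial_tU(B)-\nabla^2B=\frac{\eta^{1-d}}{t}\Big[P'+\frac d2\eta^{d-1}U(B)\Big].
\]
For $\eta<\eta_2$ the bracket equals $\frac d2\eta^{d-1}[U(B)-u_1]\le0$. For $\eta>\eta_2$, Eq.~(\ref{barrier}) shows that it equals $-2d\,\eta^{d-3}B\le0$.

If $B$ is still positive at $\eta_2$, then $B(\eta_2)\le\Phi_1-pI=p\,\eta_2^{2-d}/d$. Hence $Q$ can only jump downwards there. The same is true at a zero of $B$. It follows that $B$ is a subsolution. Also $Q$ is nonincreasing, since $Q'$ is the bracket plus $\frac12\eta^dU'(B)B'$.

By Eq.~(\ref{star}), the crystal lies in $\eta\ge\eta_1$ for all $t\le t_1$. On its boundary $\theta\ge\Phi_1\ge B$, and $B\to0$ as $t\to0$. The comparison principle therefore gives $\theta\ge B$ in the crystal up to time $t_1$. This step uses only that $T_I\ge T_1$ up to that time.

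The two functions are equal at $(\rho,t_1)$, so $j_+\le-\partial_rB$ there. Thus
\[
\rho^{d-1}j_+\le t_1^{(d-2)/2}Q(\eta_1)=t_1^{(d-2)/2}\big(p+\tfrac12u_1\eta_2^d\big).
\]
The last expression is the right side of Eq.~(\ref{flux}), which proves the claim.

\subsubsection{Bounds on the final radius}

We combine Eq.~(\ref{flux}) with $t_1\ge t_0$ and Eq.~(\ref{life}). For a slab, the choice $b=R_0$ gives
\[
L_1v_1\le\frac{Du_1}{R_0-a}+\frac{\Phi_1}{2R_0-\rho}<\frac{Du_1+\Phi_1}{R_0-a}.
\]
Let $T_1$ attain the minimum in Eq.~(\ref{Lambda}). Then residual damage requires $R_0<a+\Lambda$, which is Eq.~(\ref{slab}).

For a track, the choice $b=\sqrt{\rho R_0}$ gives
\begin{equation}
\rho L_1v_1\le J(\rho)\equiv\frac{2Du_1\rho}{R_0-a}+\frac{2\Phi_1}{\ln(eR_0/\rho)} .
\label{J}
\end{equation}
At the minimizing $T_1$ we have $L_1v_1=(\Phi_1+Du_1)/\Lambda$. If $R_0-a\ge2\Lambda$, the first term of $J$ is at most $Du_1\rho/\Lambda$. Subtracting it leaves $\rho\ln(eR_0/\rho)\le2\Lambda$. The left side increases with $\rho$ on $(0,R_0]$, and $R_\infty\le\rho$. This proves Eq.~(\ref{track}).

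\subsubsection{Complete regrowth of a track}

Suppose now that $c$ and $\kappa$ are constants shared by both phases. The latent heat is then an arbitrary positive constant. In this case there is a finite material length $\Lambda'$ such that a track has
\begin{equation}
R_\infty=0\quad\text{whenever}\quad R_0\ge a+\Lambda' .
\label{heal}
\end{equation}

Choose an interval $[T_2-\delta,T_2+2\delta]$ inside $(T_g,T_m)$, and let $v_0>0$ be the minimum of $v$ on it. Fix a radius $\ell$ so small that
\begin{equation}
\frac Lc\sqrt{\frac{\pi V\ell}{D}}\le\delta,\qquad
T_2\big(e^{\ell v_0/4D}-1\big)\le\frac\delta2 .
\label{ell}
\end{equation}
If Eq.~(\ref{heal}) were false, there would be a sequence of spikes with $R_\infty>0$ and $R_0-a\to\infty$. The limits below are taken along this sequence.

Take $T_1=T_2+2\delta$. Equation (\ref{J}) forces $\rho\to0$, so $R=\ell$ at some time $t_\ell$ between $t_0$ and $t_1$. Construct $B$ with $(\ell,t_\ell)$ in place of $(\rho,t_1)$ and with $b=\sqrt{\ell R_0}$. Since $Q$ is nonincreasing,
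\[
T(r,t_\ell)\ge T_1-\frac{J(\ell)}{\kappa}\ln\frac r\ell\qquad(r\ge\ell).
\]
Also $T\ge T_1$ for $r\le\ell$, and $J(\ell)\to0$. Hence $T(r,t_\ell)\ge T_1-o(1)$ on every fixed disk.

For $s=t-t_\ell>0$ write $T=Y+w$. Here $Y$ solves the linear heat equation with initial value $T(r,t_\ell)$, and $w\ge0$ is produced by the latent heat released later.

The part of a circle inside a disk of radius $z$ has length at most $2\pi z$. The integral of the planar heat kernel at time $s$ over any circle is therefore at most $\frac12\sqrt{\pi/Ds}$. Since $v\le V$ and $\int v\,ds\le\ell$,
\[
w\le\frac{LV}{2c}\int_0^{\ell/V}\sqrt{\frac{\pi}{Ds}}\,ds\le\delta .
\]

For each spike, $Y(0,s)\to0$ at long times. Let $s_*$ be the first time at which $Y(0,s)=T_2$. The lower bound on the initial value shows that $s_*\to\infty$. We use the Harnack inequality \cite{liyau}: for a positive solution in the plane and $0<s<s'$,
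\[
Y(x,s)\le Y(x',s')\,\frac{s'}{s}\exp\frac{|x-x'|^2}{4D(s'-s)} .
\]

Put $\tau=\ell/v_0$, and let $r\le\ell$ and $s_*-2\tau\le s\le s_*-\tau$. Comparison with the axis at times $s-\tau$ and $s_*$ gives
\[
T_2\frac{s-\tau}{s}e^{-\ell v_0/4D}\le Y(r,s)\le T_2\frac{s_*}{s}e^{\ell v_0/4D}.
\]
For large $s_*$, Eq.~(\ref{ell}) then gives $T_2-\delta\le T_I\le T_2+2\delta$ throughout this time interval. The interface moves inwards by at least $v_0\tau=\ell$ and reaches the axis. This contradiction proves Eq.~(\ref{heal}).

\subsubsection{Influence of the heating temperature and of the size}

Fix $a$ and let $T_0\to\infty$. By Eq.~(\ref{size}), $R_0$ grows like $S^{1/d}$. A slab then regrows completely above a finite second threshold, and so does a track with constant properties. For a general track, Eq.~(\ref{track}) gives
\begin{equation}
R_\infty\le\frac{[4+o(1)]\,\Lambda}{\ln(S/u_m\Lambda^2)}\longrightarrow0 .
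\end{equation}
For small $a$, Eqs.~(\ref{col1}) and (\ref{col2}) show that damage does remain at intermediate temperatures. The damage is therefore not a monotonic function of the heating.

Next fix $T_0$ with $F(T_0)>1$. Then $R_\infty/a\to F(T_0)$ as $a\to0$. As $a\to\infty$, however, $R_0-a\to\infty$ and $R_\infty\to0$.

No shift of the temperature axis can make the curves of $R_\infty/a$ coincide for all sizes. The supremum of each curve is at most $1+d\Lambda/a$. Yet this supremum diverges as $a\to0$, because $F$ is unbounded.

Finally, the dependence of Eq.~(\ref{cap}) on the growth speed is optimal. Keep the thermal properties and the shape of $v$ fixed, so that $\Lambda\propto1/V$, and choose $T_0$ with $F\ge3$. By Eqs.~(\ref{col1}) and (\ref{col2}), there is an $\epsilon>0$, independent of $V$, such that $a=\epsilon\Lambda$ gives $R_\infty\ge2a=a+\epsilon\Lambda$. We do not claim that the prefactor in Eq.~(\ref{cap}) is optimal.

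\section{Discussion and comparison with experiment}

Equation (\ref{forced}) shows how the shift law of Ref.~\cite{sorkin} can arise from a prescribed cooling rate. Its trend agrees with the thresholds reported there, which are 1.63, 1.51 and 1.38 eV for four, five and six hot layers. It does not describe the dependence on the lateral size of the periodic cell. When the spike cools by conduction, scaling among small samples cannot be extrapolated to large ones.

The results also delimit the usual identification of the track with the melt \cite{szenes,lang}. Equation (\ref{col2}) justifies it for small spikes. At high energy it fails: the molten area grows linearly with $S$, while the amorphous area tends to zero.

The decreasing branch should not be expected in present experiments on diamond. The ratio $u_s/L$ is of order one, the room temperature diffusivity is about $10^3$ nm$^2$/ps, and $V$ is below the sound speed of about 20 nm/ps. Thus $\Lambda$ is at least some tens of nanometers, well above the radii in Ref.~\cite{amekura}. Crystals with low diffusivity and fast growth are better candidates. In the slab geometry, Eqs.~(\ref{cap}) and (\ref{slab}) agree qualitatively with the limited amorphous thickness seen in laser-melted silicon \cite{yater}.

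These statements are proved for the model of Sec.~III, and not for the atomic dynamics. Energy transport in a real track is not purely diffusive \cite{medvedev}. An atomistic test would need a cell large enough for the spike to cool by conduction before its heat reaches a thermostat.

\section{Summary}

We have derived bounds on the damage left by a thermal spike with latent heat, variable thermal properties and a general growth law. The damage curves of small spikes collapse onto one function, with an error at most proportional to the size. The final track radius is never larger than $a+2\Lambda$, and it decreases to zero at least as fast as $1/\ln S$. Slabs, and tracks with constant thermal properties, regrow completely above a second threshold.

\end{document}
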